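\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\I}{{\mathcal I}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ram}{{\mathcal R}am}
\newcommand{\Pow}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Adm}{{\mathbb A}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\st}{\mid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The full ineffability and Ramsey hierarchies]{The full two-cardinal ineffability and Ramsey hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

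\begin{abstract}
We determine the length of the hierarchies obtained by iterating the two-cardinal ineffability and Ramsey operators. Starting from any of the usual ideals on $P_\kappa A$, the iterates increase strictly, as long as they are nontrivial, up to the height of the least admissible set containing $H(\theta^+)$, where $\theta=|A|^{<\kappa}$. From there on they are constant. The known hierarchy theorems, which stop at $|A|^+$, are extended to this whole range. We then decide every containment between iterates of the two operators over the transfinite indescribability ideals. We also answer a question of Cody and White on colorings with two colors.
\end{abstract}

\subjclass[2020]{Primary 03E55; Secondary 03E02, 03E05, 03D70}

\maketitle

\section{Introduction}

Many large cardinal properties say that every object of some kind has a large homogeneous set. Such a property can be strengthened by asking that the homogeneous set have the property itself. Baumgartner \cite{Ba1,Ba2} iterated this idea for ineffability, and Feng \cite{Feng} did so for Ramseyness. In each case one has an operator $\O$ on ideals, where a set is $\O(I)$-positive if every list, respectively every regressive function, on it has an $I$-positive homogeneous set. Its iterates are
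\[\O^0(I)=I,\qquad \O^{\alpha+1}(I)=\O(\O^\alpha(I)),\qquad \O^\lambda(I)=\bigcup_{\alpha<\lambda}\O^\alpha(I)\quad\text{for limit $\lambda$}.\]
For ideals on a cardinal $\kappa$, counting shows that the iteration becomes constant before stage $(2^\kappa)^+$. The cardinal is \emph{completely ineffable}, respectively \emph{completely Ramsey}, if the iteration starting from $\NS_\kappa$ ends in a nontrivial ideal. Baumgartner and Feng used canonical functions to show that the nontrivial iterates increase strictly below stage $\kappa^+$. The interaction of these hierarchies with transfinite indescribability was studied by Cody \cite{Cody} and by Cody and Holy \cite{CH}.

Cody and White \cite{CW} carried the theory over to $P_\kappa A$. They work with Kamo's ineffability operator $\I=\I_\prec$ \cite{Kamo}, a two-cardinal Ramsey operator $\R=\Ram_\prec$, and the indescribability ideals $\Pi^1_\xi(\kappa,A)$ for $\xi<\kappa$. Their hierarchy theorem \cite[Theorem 3.13 and Corollary 3.14]{CW} says, for $\O\in\{\I,\R\}$ and $\alpha<|A|^+$, that every $\O^\alpha(\Pi^1_\xi(\kappa,A))$-positive set reflects almost everywhere with respect to the next ideal. The hierarchy is therefore strict below $|A|^+$. They prove a stronger reflection theorem for $\I$ \cite[Theorem 3.15]{CW}, and Cody, Lambie-Hanson and Zhang \cite[Section 4]{CLZ} found counterparts for $\R$. All of these results end where the usual canonical functions run out.

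In this article we follow the hierarchies to their actual end. Let $\kappa\subseteq A$ be inaccessible, let $\theta=|A|^{<\kappa}$, and let $\delta=\delta(\kappa,A)$ be the height of the least admissible set having $H(\theta^+)$ as an element. Thus $\theta^+<\delta<(2^\theta)^+$, and $\delta$ exceeds the length of every prewellordering definable over $H(\theta^+)$. We prove (Theorem \ref{thm_length}) that whenever $\O^\alpha(I)$ is nontrivial,
\[\O^\alpha(I)\subsetneq\O^{\alpha+1}(I)\quad\text{if and only if}\quad\alpha<\delta.\]
Here $I$ may be $\Pi^1_\xi(\kappa,A)$, the nonstationary ideal, or any other ideal in that admissible set which contains the noncofinal sets. Taking $A=\kappa$ gives the exact length of the hierarchies of Baumgartner and Feng, which to our knowledge was not known either. The main tool is a sequence of $\delta$ functions that are canonical modulo the ineffability ideals themselves. With it we extend both reflection theorems, for both operators, to all $\alpha<\delta$ (Theorems \ref{thm_reflection} and \ref{thm_strong}).

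We then compare all of the ideals with one another. Let $D_\gamma$ be the union of the ideal of noncofinal sets and the ideals $\Pi^1_\xi(\kappa,A)$ with $\xi<\gamma$. For $\alpha,\beta\leq\delta$ and $\gamma,\eta<\kappa$, provided the ideal on the right is nontrivial, Theorem \ref{thm_containment} gives
\begin{align*}
\O^\alpha(D_\gamma)\subseteq\O^\beta(D_\eta)&\iff\alpha\leq\beta\text{ and }\gamma+2\alpha\leq\eta+2\beta,\\
\I^\alpha(D_\gamma)\subseteq\R^\beta(D_\eta)&\iff\gamma+2\alpha\leq\eta+2\beta\qquad(\beta>0),
\end{align*}
while $\R^\alpha(D_\gamma)\not\subseteq\I^\beta(D_\eta)$ for $\alpha>0$. Along the way we show (Theorem \ref{thm_two_colors}) that above the nonstationary ideal $\R$ can be defined using two colors, which was left open in \cite[Section 2.3]{CW}.

\section{Lists, colorings and indescribability in $P_\kappa A$}

\subsection{Points and local structures}

Throughout, $\kappa$ is inaccessible and $A$ is a set of ordinals with $\kappa\subseteq A$. We write $P$ for $P_\kappa A$, so $\theta=|P|$. For $x\in P$ put $\kappa_x=|x\cap\kappa|$ and $P_x=P_{\kappa_x}x$, and write $y\prec x$ for $y\in P_x$. The orderings $\subseteq$ and $\prec$ have the same cofinal sets, and $I_{\kappa,A}$ is the ideal of noncofinal sets. By an \emph{ideal} we mean an ideal on $P$ containing $I_{\kappa,A}$, and we allow the \emph{trivial} ideal $\Pow(P)$. The sets outside an ideal $J$ form $J^+$. A statement holds for \emph{$J$-almost every} $x$ if the set of exceptions is in $J$.

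Call $x\in P$ a \emph{point} if $x\cap\kappa$ is an inaccessible cardinal. The pair $(\kappa_x,x)$ then satisfies our standing assumptions, so every definition and result below applies to it.

Let $M=V_\kappa(\kappa,A)$ be the closure of $A$ under forming sets of size less than $\kappa$. For a point $x$ let $M_x=V_{\kappa_x}(\kappa_x,x)$. Then $|M|=\theta$, $A\cap M_x=x$ and $P\cap M_x=P_x$. If $y\prec x$ are points, then $M_y\subseteq M_x$ and $\Pow(M_y)\subseteq M_x$. Using pairs, we regard relations on $M$, and finite tuples of them, as subsets of $M$. For $F:P\to P$ let
\[C_F=\{x\in P\st x\cap\kappa\neq\emptyset\text{ and }F[P_x]\subseteq P_x\}.\]
The following is standard; compare \cite[Lemma 1.3]{Abe1}.

\begin{lemma}\label{lem_support}\leavevmode
\begin{enumerate}
\item For each $m\in M$ there is an $s(m)\in P$ such that, for all points $x$, we have $m\in M_x$ if and only if $s(m)\prec x$.
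\item Given countably many finitary operations on $M$, there is an $F$ such that each $x\in C_F$ is a point with $M_x$ closed under these operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(m)=\{m\}$ for $m\in A$, and $s(m)=|m|\cup\bigcup_{u\in m}s(u)$ otherwise. Then (1) follows by induction on rank, since $\kappa_x$ is regular.

For $z\in P$, fewer than $\kappa$ elements $m$ satisfy $s(m)\subseteq z$. So we can choose $F(z)\in P$ to include $s(G(\vec m))$ whenever $G$ is one of the operations and all $s(m_i)\subseteq z$. We also let $F(z)$ include the ordinal $\sup(z\cap\kappa)+2^{|z|+\aleph_0}$ as a subset. The latter makes $x\cap\kappa$ an uncountable regular strong limit cardinal for $x\in C_F$, and the former gives closure.
\end{proof}

\subsection{The ineffability and Ramsey operators}

A \emph{list on $X\subseteq P$} is a sequence $\langle S_x\st x\in X\rangle$ with $S_x\subseteq P_x$. A set $H\subseteq X$ is \emph{homogeneous} for it if $S_y=S_x\cap P_y$ for all $y\prec x$ in $H$. If $H$ is also cofinal, then $S=\bigcup_{x\in H}S_x$ satisfies $S_x=S\cap P_x$ for all $x\in H$.

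For $n\geq1$ let $[X]^n$ be the set of $\prec$-increasing $n$-tuples from $X$, and let $[X]^{<\omega}$ be the union of these sets. We write $\vec a\prec\vec b$ if the concatenation of $\vec a$ and $\vec b$ is increasing. A function $g:[X]^{<\omega}\to P$ is \emph{regressive} if always $g(\vec x)\prec x_1$ or $g(\vec x)=\emptyset$. A set $H\subseteq X$ is \emph{homogeneous} for a function on $[X]^{<\omega}$ if the function is constant on each $[H]^n$.

\begin{definition}[\cite{Kamo,CW}]
Let $J$ be an ideal and $X\subseteq P$.
\begin{enumerate}
\item $X\in\I(J)^+$ if every list on $X$ has a homogeneous set in $J^+$.
\item $X\in\R(J)^+$ if every regressive function on $[X]^{<\omega}$ has a homogeneous set in $J^+$.
\item $X\in\Ram(J)^+$ if every $c:[X]^{<\omega}\to2$ has a homogeneous set in $J^+$.
\end{enumerate}
\end{definition}

These operators are monotone, and each sends $J$ to an ideal containing $J$. The letters $\O$ and $\Q$ always stand for $\I$ or $\R$. We write $\O^\infty(J)$ for the union of all the iterates, and we put
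\[E_\alpha=\I^\alpha(I_{\kappa,A}).\]
When $A=\kappa$, the points are the inaccessible cardinals below $\kappa$, and on subsets of $\kappa$ the operators $\I$ and $\R$ are those of Baumgartner and Feng.

\begin{lemma}\label{lem_guess}\leavevmode
\begin{enumerate}
\item $P\setminus C_F\in E_1$ for every $F$. Hence, given $R\subseteq M$, $E_1$-almost every $x$ is a point with $(M_x,\in,R\cap M_x)$ elementary in $(M,\in,R)$.
\item Suppose $X\in\I(J)^+$, and $S_x\subseteq M_x$ and $m_x\in M_x$ are given for each point $x\in X$. Then there are $S\subseteq M$, $m\in M$ and a set of points $H\subseteq X$ in $J^+$ such that $S_x=S\cap M_x$ and $m_x=m$ for all $x\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\notin C_F$ with $x\cap\kappa\neq\emptyset$, choose $z_x\prec x$ with $F(z_x)\not\prec x$. On a cofinal set homogeneous for the list $\langle\{z_x\}\rangle$, the value $z_x$ would be a constant $z$. But then no member $x$ of that set satisfies $F(z)\prec x$. For the second assertion apply Lemma \ref{lem_support} to Skolem functions.

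(2) Fix a bijection $b:M\to P$. By (1) we may assume that each $x\in X$ is a point with $b[M_x]=P_x$. Take $H\in J^+$ homogeneous for the list with entries $b[(\{0\}\times S_x)\cup\{(1,m_x)\}]$.
\end{proof}

In the situation of (2) we say that the $S_x$ \emph{cohere} on $H$. By pairing, finitely many assignments can be treated at once.

Countably many functions $g_k$ on sets $[X]^{n_k}$ can be merged into one. Choose distinct $m_k\geq n_k$ and let $g(x_1,\dots,x_{m_k})=g_k(x_1,\dots,x_{n_k})$. If $H$ is cofinal and homogeneous for $g$, then each $g_k$ is constant on $[H]^{n_k}$. The next lemma is a form of \cite[Proposition 2.6]{CW}, which goes back to Feng.

\begin{lemma}\label{lem_omega_lists}
Suppose $X\in\R(J)^+$ and, for $k<\omega$, $S^k$ is a function on $[X]^{n_k}$ with $S^k(\vec x)\subseteq P_{x_1}$. Then there are $H\subseteq X$ in $J^+$ and sets $T^k$ such that $S^k(\vec x)=T^k\cap P_{x_1}$ for all $\vec x\in[H]^{n_k}$. We may also take $H$ homogeneous for a given regressive function. In particular, $\I(J)\subseteq\R(J)$.
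\end{lemma}

\begin{proof}
We may assume that $\omega\subseteq x$ for all $x\in X$. For $\vec a\prec\vec b$ in $[X]^{n_k}$, record whether $S^k(\vec a)$ and $S^k(\vec b)\cap P_{a_1}$ differ and, if they do, an element on which they differ. Merge these regressive functions with the given one, and let $H\in J^+$ be homogeneous. Three sets cannot differ pairwise on the same element, so $S^k(\vec a)=S^k(\vec b)\cap P_{a_1}$ for all $\vec a\prec\vec b$ from $H$. Since $H$ is cofinal, $T^k=\bigcup\{S^k(\vec a)\st\vec a\in[H]^{n_k}\}$ is as required.
\end{proof}

\subsection{Colorings with two colors}

Feng \cite{Feng} showed that for ideals on $\kappa$ containing $\NS_\kappa$, colorings with two colors and regressive functions define the same operator. Cody and White asked whether this persists above Jech's nonstationary ideal $\NS_{\kappa,A}$. The difficulty is that Jech's pressing down lemma \cite{Jech} applies to functions with $h(x)\in x$, and not to functions with $h(x)\prec x$.

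\begin{theorem}\label{thm_two_colors}
If $J\supseteq\NS_{\kappa,A}$, then $\Ram(J)=\R(J)$.
\end{theorem}

\begin{proof}
Clearly $\Ram(J)\subseteq\R(J)$. Suppose $X\in\Ram(J)^+$. We may assume that $x\cap\kappa$ is an infinite ordinal for all $x\in X$. Call $h:[X]^n\to A$ a \emph{choice function} if always $h(\vec x)\in x_1$.

We claim that countably many choice functions can be made constant on a set $H\subseteq X$ in $J^+$. For each such $h$, color $\vec a\prec\vec b$ according to whether $h(\vec a)=h(\vec b)$. Let $H\in J^+$ be homogeneous for all these colorings, and fix $h$. For $x\in H$ choose $\vec a^{\,x}\in[H]^n$ beginning with $x$. Since $H$ is stationary, $h(\vec a^{\,x})$ is constant on a stationary set, which contains $x,y$ with $\vec a^{\,x}\prec\vec a^{\,y}$. So $h(\vec a)=h(\vec b)$ for all $\vec a\prec\vec b$ from $H$. Any two tuples lie below a third, so $h$ is constant on $[H]^n$.

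Now let $g$ be regressive on $[X]^{<\omega}$. For each $n$ and $\vec a\prec\vec b$ in $[X]^n$ define choice functions as follows.
\begin{itemize}
\item $h_0(\vec a)=|g(\vec a)|$.
\item $h_1(\vec a,\vec b)$ is $0$ if $g(\vec a)=g(\vec b)$, is $1$ if $g(\vec a)\subsetneq g(\vec b)$, and is $2$ otherwise.
\item $h_2(\vec a,\vec b)=\min(g(\vec a)\setminus g(\vec b))$, or $0$ if this set is empty.
\end{itemize}
Let $H\in J^+$ make all of them constant, and fix $n$. Suppose $h_1$ has value $2$, let $i$ be the value of $h_2$, and take $\vec a\prec\vec b\prec\vec c$ from $H$. The first pair gives $i\notin g(\vec b)$ and the second gives $i\in g(\vec b)$, which is absurd. Suppose $h_1$ has value $1$. Then a $\prec$-increasing $\kappa$-sequence from $[H]^n$ yields a strictly increasing $\kappa$-chain of sets of one fixed size below $\kappa$. This is impossible since $\kappa$ is inaccessible. So $h_1$ has value $0$, and $g$ is constant on $[H]^n$.
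\end{proof}

\subsection{Reflection of predicates and transfinite indescribability}

Put $M_A=M$. A \emph{predicate} is a family $\Psi=\langle\Psi_x\rangle$, indexed by the points and by $A$, in which $\Psi_x$ is a relation on $\Pow(M_x)$ of a fixed finite arity. No definability is assumed. For subsets $\vec X$ of $M$ we write $\Psi_x(\vec X)$ for $\Psi_x(X_1\cap M_x,\dots,X_k\cap M_x)$. Every second-order formula over $(M,\in)$ defines a predicate, a parameter $R\subseteq M$ being read as $R\cap M_x$ at $x$. We always allow parameters, among them $P$ and $\prec$. When convenient, we replace first-order quantifiers by quantifiers over singletons.

\begin{definition}
A predicate $\Psi$ \emph{descends modulo $J$} if, whenever $\Psi_A(\vec X)$ holds, the set of points $x$ at which $\Psi_x(\vec X)$ fails is in $J$. It is \emph{$J$-stable} if both $\Psi$ and $\neg\Psi$ descend modulo $J$.
\end{definition}

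Part (3) below isolates Baumgartner's argument that ineffability implies indescribability \cite[Lemma 7.1]{Ba1}; see also \cite[Theorem D]{Abe1} and \cite[Lemma 3.3]{CW}.

\begin{lemma}\label{lem_descend}\leavevmode
\begin{enumerate}
\item First-order formulas are $E_1$-stable.
\item The predicates descending modulo $J$ are closed under $\wedge$, $\vee$ and $\exists Y$.
\item If $\Psi$ descends modulo $J$, then $\forall Y\,\Psi$ descends modulo $\I(J)$.
\end{enumerate}
Hence a predicate defined by a second-order formula from finitely many $J$-stable predicates is $\I^n(J)$-stable for some $n<\omega$.
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem_guess}(1), and (2) is immediate. For (3), suppose that $\forall Y\,\Psi_A(\vec X,Y)$ holds, but that there are counterexamples $Y_x$ at an $\I(J)$-positive set of points. They cohere to some $Y$ on a $J$-positive set $H$. Then $\Psi_A(\vec X,Y)$ holds and $\Psi_x(\vec X,Y)$ fails throughout $H$, a contradiction.
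\end{proof}

In Bagaria's hierarchy \cite{Bag}, the $\Pi^1_0$ and $\Sigma^1_0$ formulas are the first-order ones. A $\Pi^1_{\xi+1}$ formula has the form $\forall\vec Y\varphi$ with $\varphi$ in $\Sigma^1_\xi$. For limit $\xi$, a $\Pi^1_\xi$ formula is a conjunction $\bigwedge_{\zeta<\xi}\varphi_\zeta$, with $\varphi_\zeta$ in $\Pi^1_\zeta$, having finitely many free second-order variables. The $\Sigma^1_\xi$ formulas are dual to these.

A set $X$ lies in $\Pi^1_\xi(\kappa,A)$ if some $\Pi^1_\xi$ sentence with a parameter holds over $M$ and fails at every point in $X$. (In \cite{CW} all $x$ with $x\cap\kappa$ a cardinal are considered. This gives the same ideal, since a first-order sentence with a suitable parameter holds only at points.) As in the one-cardinal case, these ideals are trivial for $\xi\geq\kappa$. We use the following standard fact; see \cite[Section 4]{Bag} and, for two cardinals, \cite[Section 3.1 and the proof of Theorem 3.13]{CW}.

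\begin{fact}\label{fact_universal}
The $\Pi^1_\xi(\kappa,A)$, for $\xi<\kappa$, form an increasing sequence of ideals. For each $\xi<\kappa$ a single $\Pi^1_{\xi+1}$ formula defines $\Pi^1_\xi(\kappa,A)^+$ over $M$, and defines $\Pi^1_\xi(\kappa_x,x)^+$ over $M_x$ for every point $x$ with $\kappa_x>\xi$.
\end{fact}

The formula says that for all $R$ and all $\Pi^1_\xi$ sentences $e$, if $e$ is true of $R$, then $e$ is true of $R\cap M_y$ at some point $y\in X$. The hypothesis is expressed by a universal $\Pi^1_\xi$ formula, or by a $\Sigma^1_1$ truth definition if $\xi=0$. The conclusion is first-order in a parameter coding satisfaction at points.

For $\gamma<\kappa$ let
\[D_\gamma=I_{\kappa,A}\cup\bigcup_{\xi<\gamma}\Pi^1_\xi(\kappa,A),\]
so that $D_0=I_{\kappa,A}$ and $D_{\xi+1}=\Pi^1_\xi(\kappa,A)$. For a point $x$ with $\kappa_x>\gamma$, let $D^x_\gamma$ be the corresponding ideal on $P_x$. For every other $x\in P$ we declare $D^x_\gamma$ and all its iterates to be $\Pow(P_x)$. These exceptional $x$ form a set in $E_1$. Below, $2\alpha$ is the ordinal product $2\cdot\alpha$, so $2(\lambda+n)=\lambda+2n$ for limit $\lambda$.

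\begin{lemma}\label{lem_count}
Let $\alpha,\gamma<\kappa$.
\begin{enumerate}
\item $\Pi^1_\gamma$ formulas descend modulo $D_{\gamma+1}$. If $\gamma>0$, then $\Sigma^1_\gamma$ formulas descend modulo $D_\gamma$.
\item $D_{\gamma+2\alpha}\subseteq\I^\alpha(D_\gamma)$.
\item A single $\Pi^1_{\gamma+2\alpha}$ formula defines $\O^\alpha(D_\gamma)^+$ over $M$, and defines $\O^\alpha(D^x_\gamma)^+$ over $M_x$ for every point $x$ with $\kappa_x>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is the definition. For the second, fix witnesses if $\gamma$ is a successor, and a true disjunct if $\gamma$ is a limit.

(2) By induction it suffices to treat $\alpha=1$, that is, to show that $\Pi^1_{\gamma+1}$ formulas descend modulo $\I(D_\gamma)$. For $\gamma>0$ use (1) and Lemma \ref{lem_descend}(3). For $\gamma=0$, suppose a $\Pi^1_1$ sentence $\forall Y\varphi$ fails at an $E_1$-positive set of points. At each of them choose a counterexample together with Skolem functions for $\neg\varphi$. These cohere on a cofinal set $H$. Every finite subset of $M$ lies in some $M_x$ with $x\in H$, so we obtain a counterexample over $M$.

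(3) For $\alpha=0$ use Fact \ref{fact_universal}, taking a conjunction if $\gamma$ is a limit. Being cofinal is first-order, which covers $\gamma=0$. Homogeneity is also first-order, so each application of $\O$ adds a prefix $\forall\exists$. At limit $\alpha$ take the conjunction of the earlier formulas.
\end{proof}

By (2) we have $D_\gamma\subseteq E_\gamma$, and so $\O^\alpha(D_\gamma)\subseteq\O^{\gamma+\alpha}(D_0)$ for all $\alpha$. Therefore
\begin{equation}\label{eq_absorb}
\O^\alpha(D_\gamma)=\O^\alpha(D_0)\quad\text{whenever }\gamma<\kappa\leq\alpha.
\end{equation}

\section{Canonical functions up to the next admissible ordinal}

\subsection{Positive inductions}

Let $\Adm$ be the least admissible set with $H(\theta^+)\in\Adm$, and let $\delta=\delta(\kappa,A)$ be its height. Replacing $A$ by its order type changes $P$ and $M$ only by an isomorphism. We make this replacement whenever we speak of membership in $\Adm$, so that $M$ is transitive and $\Pow(M)\subseteq H(\theta^+)$.

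A \emph{positive formula} $\varphi(\vec X,\cS)$ is built from first-order formulas over $(M,\in)$, with second-order variables and parameters, and from atoms $\cS(\vec Y)$, using $\wedge$, $\vee$, $\exists Y$ and $\forall Y$. Its \emph{stages} are
\[\Phi^0=\emptyset,\qquad\Phi^{\alpha+1}=\{\vec X\st\varphi(\vec X,\Phi^\alpha)\},\qquad\Phi^\lambda=\bigcup_{\alpha<\lambda}\Phi^\alpha.\]
They increase with $\alpha$. The same recursion over $M_x$ gives stages $\Phi^\alpha_x$.

We need the theorem of Barwise, Gandy and Moschovakis \cite{BGM} (see also \cite[Chapter 9]{Mos}). Let $N$ be a transitive set closed under pairs, and let $N^+$ be the least admissible set with $N\in N^+$. Then the height of $N^+$ is the supremum of the closure ordinals of the positive first-order inductions over $(N,\in)$, with parameters. Moreover, every subset of $N$ in $N^+$ is a section of the least fixed point of such an induction.

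\begin{lemma}\label{lem_bgm}\leavevmode
\begin{enumerate}
\item $\alpha<\delta$ if and only if $\Phi^\alpha\neq\Phi^{\alpha+1}$ for some positive formula $\varphi$.
\item A subset of $\Pow(M)$ is in $\Adm$ if and only if it is second-order definable over $M$ from a stage $\Phi^\alpha$ of some positive formula, where $\alpha<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Second-order formulas over $M$ are first-order over $H(\theta^+)$. Conversely, code the elements of $H(\theta^+)$ by well-founded extensional relations on subsets of $M$. Equality and membership of coded sets are second-order definable over $M$, as is the relation between a subset of $M$ and its codes. So positive inductions translate in both directions, stage by stage, and (1) follows.

If a section of a least fixed point belongs to $\Adm$, then by $\Sigma$-collection it is a section of a stage below $\delta$. This gives one direction of (2). The other follows from $\Sigma$-recursion and $\Delta_0$-separation in $\Adm$.
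\end{proof}

\subsection{Canonical sequences}

The usual canonical functions rest on normality, which stabilizes a choice from $x$. Ineffability stabilizes a choice from $\Pow(M_x)$, at the cost of one step in the hierarchy. This suggests the following definition.

\begin{definition}
A sequence $\langle f_\alpha\st\alpha<\nu\rangle$ of ordinal-valued functions on $P$ is \emph{canonical} if $f_\alpha$ is constantly $\alpha$ for $\alpha<\kappa$, if always $f_{\alpha+1}=f_\alpha+1$, and if the following hold for each limit $\lambda<\nu$.
\begin{enumerate}
\item[(C1)] All values of $f_\lambda$ are limit ordinals. For each $\beta<\lambda$ we have $f_\beta(x)<f_\lambda(x)$ for $E_\lambda$-almost every $x$.
\item[(C2)] In the situation of Lemma \ref{lem_guess}(2), suppose that $J\supseteq E_\lambda$ and that $h(x)<f_\lambda(x)$ for each point $x\in X$. Then $H$ can be chosen so that, for some $\beta<\lambda$, we have $h(x)<f_\beta(x)$ for all $x\in H$.
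\end{enumerate}
\end{definition}

Given predicates $\Psi^\beta$ for all ordinals $\beta$, let $\Psi^{[\alpha]}$ be the predicate which is $\Psi^\alpha_A$ at $A$ and $\Psi_x^{f_\alpha(x)}$ at a point $x$. In the next two lemmas the canonical sequence need only be defined up to and including the index in question.

\begin{lemma}\label{lem_limit}
Suppose that $\Psi^\beta_x$ is increasing and continuous in $\beta$, at every point $x$ and at $A$. Let $\lambda$ be a limit and $J\supseteq E_\lambda$. If $\Psi^{[\beta]}$ is $J$-stable for all $\beta<\lambda$, then $\Psi^{[\lambda]}$ descends modulo $J$ and its negation descends modulo $\I(J)$.
\end{lemma}

\begin{proof}
If $\Psi^\lambda_A(\vec X)$ holds, then $\Psi^\beta_A(\vec X)$ holds for some $\beta<\lambda$. The first assertion now follows from (C1).

Suppose $\Psi^\lambda_A(\vec X)$ fails, while $\Psi_x^{f_\lambda(x)}(\vec X)$ holds at an $\I(J)$-positive set of points. At each of these, $\Psi_x^{h(x)}(\vec X)$ holds for some $h(x)<f_\lambda(x)$. By (C2) there is a $\beta<\lambda$ such that $\Psi_x^{f_\beta(x)}(\vec X)$ holds on a $J$-positive set. Since $\Psi^\beta_A(\vec X)$ fails, this contradicts the stability of $\Psi^{[\beta]}$.
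\end{proof}

\begin{lemma}\label{lem_stable}
For every positive formula $\varphi$ and every $\alpha$, the predicate $\Phi^{[\alpha]}$ is $E_{\alpha+n}$-stable for some $n<\omega$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The predicate $\Phi^{[0]}$ is empty. The formula $\varphi$ defines $\Phi^{[\alpha+1]}$ from $\Phi^{[\alpha]}$, so Lemma \ref{lem_descend} handles successors. At a limit $\lambda$ apply Lemma \ref{lem_limit} with $J=E_\lambda$.
\end{proof}

\begin{theorem}\label{thm_canonical}
There is a canonical sequence $\langle f_\alpha\st\alpha<\delta\rangle$ such that, for $\alpha<|A|^+$, the function $f_\alpha$ agrees on a club with the usual $\alpha$-th canonical function. The $\alpha$-th terms of any two canonical sequences agree $E_{\alpha+1}$-almost everywhere.
\end{theorem}

\begin{proof}
We must define $f_\lambda$ for a limit $\lambda<\delta$, given the earlier functions. For $\lambda<\kappa$ the constant function works, since Lemma \ref{lem_guess} makes $h$ constant.

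For $\kappa\leq\lambda<|A|^+$, fix a surjection $e:A\to\lambda$. Let
\[f_\lambda(x)=\sup\{f_{e(i)}(x)+\omega\st i\in x\}\]
for $x\neq\emptyset$, and $f_\lambda(\emptyset)=\omega$. Then (C1) is clear. For (C2), choose $i_x\in x$ and $n_x<\omega$ with $h(x)<f_{e(i_x)}(x)+n_x$, and make $(i_x,n_x)$ constant on $H$. On the club of $x$ for which $e[x]$ is closed under successors, this is the usual recursion for canonical functions \cite[Lemma 3.11]{CW}.

Now let $|A|^+\leq\lambda<\delta$. By Lemma \ref{lem_bgm} there are a positive formula $\varphi$ and some $\vec X\in\Phi^{\lambda+1}\setminus\Phi^\lambda$. Call a positive sentence $\sigma(\cS)$, with parameters, \emph{critical} if $\sigma(\Phi^\lambda)$ holds and $\sigma(\Phi^\beta)$ fails for all $\beta<\lambda$. The sentence $\varphi(\vec X,\cS)$ is critical, so there is a critical sentence $\sigma$ of least length.

The sentence $\sigma$ must mention $\cS$, and it is not an atom because $\Phi^\lambda=\bigcup_{\beta<\lambda}\Phi^\beta$. It is not a disjunction or an existential sentence, because a true disjunct or instance would be critical. It is not a conjunction, because by monotonicity one conjunct would be critical. So $\sigma$ is $\forall Y\,\psi(Y,\cS)$, and none of its instances is critical. Hence the ordinals
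\[v(Y)=\min\{\beta\st\psi(Y,\Phi^\beta)\}\qquad(Y\subseteq M)\]
are all below $\lambda$. They are cofinal in $\lambda$ because $\sigma$ is critical.

For a point $x$ and $Y\subseteq M_x$, let $v_x(Y)$ be the least $\beta$ such that $\psi(Y,\Phi^\beta_x)$ holds over $M_x$, or $0$ if there is none. Put
\[f_\lambda(x)=\sup\{v_x(Y)+\omega\st Y\subseteq M_x\},\]
and let $f_\lambda(x)=\omega$ if $x$ is not a point. By Lemmas \ref{lem_stable} and \ref{lem_descend}, the predicate $\psi(Y,\Phi^{[\beta]})$ is $E_\lambda$-stable for every $\beta<\lambda$. So for each $Y\subseteq M$ and each $\beta<v(Y)$, at $E_\lambda$-almost every $x$ the formula $\psi$ holds of $Y\cap M_x$ at stage $f_{v(Y)}(x)$ and fails at stage $f_\beta(x)$. That is,
\begin{equation}\label{eq_sandwich}
f_\beta(x)<v_x(Y\cap M_x)\leq f_{v(Y)}(x).
\end{equation}
The second inequality holds almost everywhere also when $v(Y)=0$.

The first inequality gives (C1), since the $v(Y)$ are cofinal in $\lambda$. For (C2), choose $Y_x\subseteq M_x$ and $n_x<\omega$ with $h(x)<v_x(Y_x)+n_x$. Choose $H\in J^+$ as in Lemma \ref{lem_guess}(2) so that, in addition, the $Y_x$ cohere to some $Y$ and $n_x$ is a constant $n$. By \eqref{eq_sandwich}, after removing a set in $E_\lambda\subseteq J$ we have $h(x)<f_{v(Y)+n}(x)$ on $H$. This completes the construction.

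Uniqueness is proved by induction, and only limit stages need attention. Suppose $f'_\lambda<f_\lambda$ on an $E_{\lambda+1}$-positive set. By (C2) there is a $\beta<\lambda$ with $f'_\lambda<f_\beta$ on an $E_\lambda$-positive set. But $f_\beta=f'_\beta<f'_\lambda$ holds $E_\lambda$-almost everywhere.
\end{proof}

We fix such a sequence for the rest of the article.

\section{Completing the hierarchies of Baumgartner and Feng}

\subsection{The length of the hierarchies}

A nontrivial ideal fixed by $\I$ reflects every statement about the stages below $\delta$ of positive inductions. It therefore cannot be defined from one of those stages.

\begin{lemma}\label{lem_no_fixed}
There is no nontrivial ideal $J\in\Adm$ with $\I(J)=J$.
\end{lemma}

\begin{proof}
Let $(\kappa,A,J)$ be a counterexample with $\kappa$ least. By Lemma \ref{lem_bgm}(2), $J$ is defined by a second-order formula $\chi$ from a stage $\Phi^\alpha$ with $\alpha<\delta$. By Lemma \ref{lem_bgm}(1), some positive formula has stages $\Theta^\alpha\neq\Theta^{\alpha+1}$. Consider the following second-order statement about the predicates $\Phi^{[\alpha]}$, $\Theta^{[\alpha]}$ and $\Theta^{[\alpha+1]}$:
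\begin{quote}
$\Theta^{[\alpha]}\neq\Theta^{[\alpha+1]}$, and $\chi$ defines from $\Phi^{[\alpha]}$ a nontrivial ideal which contains the noncofinal sets and is fixed by $\I$.
\end{quote}
It holds at $A$, and by Lemmas \ref{lem_stable} and \ref{lem_descend} it descends modulo $E_{\alpha+\omega}$. Since $\I(J)=J$, we have $E_{\alpha+\omega}\subseteq J$, so the statement holds at some point $x$. Now apply Lemma \ref{lem_bgm} to $(\kappa_x,x)$. The first clause gives $f_\alpha(x)<\delta(\kappa_x,x)$, and then the second gives a counterexample on $P_x$. This contradicts the minimality of $\kappa$.
\end{proof}

\begin{theorem}\label{thm_length}
Let $I\in\Adm$ be an ideal, for example $I_{\kappa,A}$, $\NS_{\kappa,A}$, $\Pi^1_\xi(\kappa,A)$ or $D_\xi$ with $\xi<\kappa$. Let $\O\in\{\I,\R\}$.
\begin{enumerate}
\item If $\alpha<\delta$ and $\O^\alpha(I)$ is nontrivial, then $\O^\alpha(I)\subsetneq\O^{\alpha+1}(I)$.
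\item $\O^\delta(I)=\O^\infty(I)$.
\end{enumerate}
So if $\O^\infty(I)$ is nontrivial, the iteration becomes constant exactly at stage $\delta$.
\end{theorem}

\begin{proof}
The listed ideals belong to $\Adm$, since each is defined over $(M,\Pow(M))\in\Adm$ by a possibly infinitary formula in $\Adm$. The operator $\O$ is definable with quantifiers bounded by $M$ and $\Pow(M)$. By $\Sigma$-recursion, $\O^\alpha(I)\in\Adm$ for $\alpha<\delta$, and the map $\alpha\mapsto\O^\alpha(I)$ is $\Sigma_1$ over $\Adm$. Since $J\subseteq\I(J)\subseteq\O(J)$ for every $J$, Lemma \ref{lem_no_fixed} gives (1).

For (2), let $X\in\O^{\delta+1}(I)$, and fix a list or regressive function witnessing this. Its homogeneous sets form an element of $\Adm$, and each lies in $\O^\alpha(I)$ for some $\alpha<\delta$. By $\Sigma$-collection one $\alpha<\delta$ works for all of them. Then $X\in\O^{\alpha+1}(I)\subseteq\O^\delta(I)$.
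\end{proof}

\subsection{Reflection at every level}

For $\alpha<|A|^+$, part (2) of the next theorem yields \cite[Theorem 3.13]{CW}, which generalizes \cite[Theorem 5.3]{Feng}. Besides extending the range of $\alpha$, it places the exceptional set in an ineffability ideal even when $\O=\R$.

\begin{theorem}\label{thm_reflection}
Let $\gamma<\kappa$, $\alpha<\delta$ and $X\subseteq P$.
\begin{enumerate}
\item If $X\in\O^\alpha(D_\gamma)$, then $X\cap P_x\in\O^{f_\alpha(x)}(D^x_\gamma)$ for $\I^\alpha(D_\gamma)$-almost every $x$.
\item If $X\notin\O^\alpha(D_\gamma)$, then $X\cap P_x\notin\O^{f_\alpha(x)}(D^x_\gamma)$ for $\I^{\alpha+1}(D_\gamma)$-almost every $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $J_\alpha=\I^\alpha(D_\gamma)$. Let $\Psi^\beta_x(X)$ say that $X\cap P_x\in\O^\beta(D^x_\gamma)$, and similarly at $A$. Elements that are not points satisfy the conclusion of (1) by convention, and they form a set in $J_1$. So it suffices to show that $\Psi^{[\alpha]}$ descends modulo $J_\alpha$ and that its negation descends modulo $J_{\alpha+1}$. We use induction on $\alpha$.

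For $\alpha=0$ this follows from Lemma \ref{lem_count}, except for the first assertion when $\gamma=0$. In that case, if no member of $X$ includes $z$, then $X\cap P_x$ is noncofinal in $P_x$ whenever $z\prec x$. Limit stages follow from Lemma \ref{lem_limit} with $J=J_\lambda$.

For the successor step, let $\mathrm{Inst}(g,X)$ say that $g$ codes a list on $X$, or a regressive function on $[X]^{<\omega}$, as appropriate. Let $\mathrm{Hom}(H,g,X)$ say that $H\subseteq X$ is homogeneous for $g$. Then $\Psi^{[\alpha+1]}(X)$ is equivalent, at $A$ and at every point, to
\[\exists g\,\big(\mathrm{Inst}(g,X)\wedge\forall H\,(\neg\mathrm{Hom}(H,g,X)\vee\Psi^{[\alpha]}(H))\big).\]
The predicate $\mathrm{Inst}$ is first-order, hence $E_1$-stable. The predicate $\mathrm{Hom}$ is even $D_0$-stable, because homogeneity passes to restrictions and a failure of it is witnessed by finitely many elements of $M$. The displayed formula and its negation each have one universal quantifier. By Lemma \ref{lem_descend} they descend modulo $J_{\alpha+1}$ and $J_{\alpha+2}$ respectively.
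\end{proof}

Next we show that one further application of $\O$ outweighs any amount of indescribability. Let $\Psi$ be an arbitrary unary predicate. For a point $x$, let $K_x$ be the ideal on $P_x$ generated by the noncofinal sets and the sets
\[P_x\setminus\{y\prec x\st y\text{ is a point and }\Psi_y(R)\},\quad\text{where }R\subseteq M_x\text{ and }\Psi_x(R).\]
For example, $\Psi_x(R)$ might say that $R=\{(0,e)\}\cup(\{1\}\times R')$, where $e$ is a $\Pi^1_\xi$ or $\Pi^m_n$ sentence true in $(M_x,\in,R')$. Then $K_x$ includes $D^x_\gamma$ for all $\gamma<\kappa_x$, and every $K_x$-positive set is totally indescribable.

The following theorem descends from \cite[Theorem 4.1]{Ba1} and \cite[Lemma 3.8]{Abe2}. For $\alpha<|A|^+$ and the ideals $\Pi^1_\xi$, the case $\O=\I$ is \cite[Theorem 3.15]{CW}, which follows \cite{CH}, and Ramsey counterparts appear in \cite[Section 4]{CLZ}. The base and successor steps below follow the pattern of those arguments. It is (C2) that carries the induction to $\delta$.

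\begin{theorem}\label{thm_strong}
Let $\alpha<\delta$, let $\langle S_x\st x\in X\rangle$ be a list, and put
\[B_x=\{y\in X\cap P_x\st S_y=S_x\cap P_y\}.\]
Then $\O^{\alpha+1}(D_0)$-almost every $x\in X$ is a point with $B_x\in\O^{f_\alpha(x)}(K_x)^+$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$, for all sets and lists at once. Suppose the conclusion fails. Shrinking $X$ only shrinks the sets $B_x$. So we may assume that $X\in\O^{\alpha+1}(D_0)^+$ consists of points and that $B_x\in\O^{f_\alpha(x)}(K_x)$ for all $x\in X$. Note that if the $S_x$ cohere on $H$, then $H\cap P_x\subseteq B_x$ for every $x\in H$.

Suppose $\alpha=0$. For $x\in X$ choose $z_x\prec x$, $k_x<\omega$, and sets $R^i_x$ satisfying $\Psi_x$ for $i<k_x$, such that no $y\in B_x$ with $z_x\subseteq y$ satisfies $\Psi_y(R^i_x)$ for all $i<k_x$. On a cofinal set $H$, the pair $(z_x,k_x)$ is constant and the sets $S_x$ and $\bigcup_{i<k_x}\{i\}\times R^i_x$ cohere. Take $y\prec x$ in $H$. Then $y\in B_x$ and $z_x=z_y\subseteq y$. Also $R^i_x\cap M_y=R^i_y$ satisfies $\Psi_y$ for each $i$, a contradiction.

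Suppose $\alpha=\beta+1$ and $\O=\I$. For $x\in X$ choose a list $\langle T^x_y\st y\in B_x\rangle$ with no homogeneous set in $\I^{f_\beta(x)}(K_x)^+$. Find $H\subseteq X$ in $\I^{\beta+1}(D_0)^+$ on which the $S_x$ cohere and the sets $\{(y,z)\st y\in B_x,\ z\in T^x_y\}$ cohere to some $T$. For $y\in H$ let $T_y=\{z\prec y\st(y,z)\in T\}$, so that $T_y=T^x_y$ whenever $y\prec x$ are in $H$. By the inductive hypothesis there is an $x\in H$ with
\[\{y\in H\cap P_x\st T_y=T_x\cap P_y\}\in\I^{f_\beta(x)}(K_x)^+.\]
This is a subset of $B_x$ homogeneous for $\langle T^x_y\rangle$, a contradiction.

Suppose $\alpha=\beta+1$ and $\O=\R$. For $x\in X$ choose a regressive $g_x$ on $[B_x]^{<\omega}$ with no homogeneous set in $\R^{f_\beta(x)}(K_x)^+$. Let $g(\vec y,x)=g_x(\vec y)$ when this is defined, and let $g$ be $\emptyset$ elsewhere. By Lemma \ref{lem_omega_lists}, some $H\subseteq X$ in $\R^{\beta+1}(D_0)^+$ is homogeneous for both $g$ and $\langle S_x\rangle$. By the inductive hypothesis there is an $x\in H$ with $H\cap P_x\in\R^{f_\beta(x)}(K_x)^+$. This is a subset of $B_x$ homogeneous for $g_x$, a contradiction.

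Suppose $\alpha$ is a limit. Choose $h(x)<f_\alpha(x)$ with $B_x\in\O^{h(x)}(K_x)$. Apply (C2) with $J=\O^\alpha(D_0)$. We get $\beta<\alpha$ and $H\subseteq X$ in $J^+$ on which the $S_x$ cohere and $h<f_\beta$. Thus $H\cap P_x\in\O^{f_\beta(x)}(K_x)$ for all $x\in H$. Since $H\in\O^{\beta+1}(D_0)^+$, this contradicts the inductive hypothesis.
\end{proof}

Taking all $S_x$ empty, we obtain for every $X\subseteq P$, $\gamma<\kappa$ and $\alpha<\delta$ that
\begin{equation}\label{eq_next}
\{x\in X\st X\cap P_x\in\O^{f_\alpha(x)}(D^x_\gamma)\}\in\O^{\alpha+1}(D_0).
\end{equation}

\subsection{Limits on reflection}

Fix $\O$ and $\gamma<\kappa$. Let $\rho(X)$ be the least $\beta$ with $X\in\O^\beta(D_\gamma)$, or $\infty$ if there is none. By Theorem \ref{thm_length}, $\rho(X)$ is $0$, a successor below $\delta$, or $\infty$. Define $\rho_x(X)$ in the same way from $X\cap P_x$ and $D^x_\gamma$, and let $\rho_A=\rho$. Apply Theorem \ref{thm_reflection}(1) at $\beta$ and, if $\beta>0$, Theorem \ref{thm_reflection}(2) at its predecessor. This shows that if $\rho(N)\leq\rho(Y)=\beta<\infty$, then
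\begin{equation}\label{eq_rank}
\rho_x(N)\leq\rho_x(Y)=f_\beta(x)\quad\text{for $\I^\beta(D_\gamma)$-almost every $x$}.
\end{equation}

The next lemma is our counterpart of \cite[Theorem 5.2]{Feng} and \cite[Lemma 3.12]{CW}. Those proofs use the fact that canonical functions restrict to canonical functions. We use the ranks of a fixed set instead.

\begin{lemma}\label{lem_nonreflect}
If $\beta<\delta$ is $0$ or a successor and $X\in\O^\beta(D_\gamma)^+$, then
\[\{x\in X\st X\cap P_x\in\O^{f_\beta(x)}(D^x_\gamma)\}\in\O^\beta(D_\gamma)^+.\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm_length} there is a $Y$ with $\rho(Y)=\beta$. Let
\[N=\{x\in X\st\rho_x(X)\leq\rho_x(Y)\}.\]
By \eqref{eq_rank} it suffices to show that $\rho(N)>\beta$. Since $\rho(X)>\beta$, this follows from the case $x=A$ of the implication
\[\rho_x(N)\leq\rho_x(Y)<\infty\implies\rho_x(X)\leq\rho_x(Y),\]
which we prove for $x\in P\cup\{A\}$ by induction on $|x\cap\kappa|$.

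If the ideals at $x$ are trivial by convention, there is nothing to prove. Otherwise assume the left side, and let $J$ be the $\rho_x(Y)$-th iterate at $x$. Apply \eqref{eq_rank} to the pair $(\kappa_x,x)$, with a canonical sequence of its own. It gives $\rho_y(N)\leq\rho_y(Y)<\infty$ for $J$-almost every $y\prec x$. By induction, $J$-almost every element of $X\cap P_x$ is in $N$. Since $N\cap P_x\in J$, we get $X\cap P_x\in J$.
\end{proof}

\begin{corollary}\label{cor_nonreflect}
Suppose $\beta\leq\delta$ and $J=\O^\beta(D_\gamma)$ is nontrivial. Then the set $\{x\st P_x\in\O^\infty(D^x_\gamma)\}$ is in $J^+$. If $\beta<\kappa$, then so is $\{x\st P_x\in\O^\beta(D^x_\gamma)\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem_nonreflect}, the set in question is $\O^\nu(D_\gamma)$-positive for every $\nu\leq\beta$ which is not a limit.
\end{proof}

In particular, when $\O^\delta(D_0)$ is nontrivial, Theorems \ref{thm_reflection}(2) and \ref{thm_strong} fail at $\alpha=\delta$ for the natural choice $f_\delta(x)=\delta(\kappa_x,x)$.

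One may also ask whether, for $\O=\R$, the list in Theorem \ref{thm_strong} can be replaced by a regressive function. See the end of \cite{CW}, and \cite{CH} for the obstacles in the one-cardinal case. At every level this costs exactly one more step.

\begin{proposition}
Let $\alpha<\delta$ and $X\subseteq P$. For $g$ regressive on $[X]^{<\omega}$, let $Z_g$ be the set of points $x\in X$ such that $H\cup\{x\}$ is homogeneous for $g$ for some $H\subseteq X\cap P_x$ in $\R^{f_\alpha(x)}(K_x)^+$.
\begin{enumerate}
\item $X\setminus Z_g\in\R^{\alpha+2}(D_0)$ for every $g$.
\item If $X\notin\R^{\alpha+1}(D_0)$, then $X\setminus Z_g\notin\R^{\alpha+1}(D_0)$ for some $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) fails, then $g$ has a homogeneous set $H\subseteq X\setminus Z_g$ in $\R^{\alpha+1}(D_0)^+$. By Theorem \ref{thm_strong}, $H$ meets $Z_g$, which is absurd.

For (2), let $N$ be the set of points $x\in X$ with $X\cap P_x\in\R^{f_\alpha(x)+1}(D^x_0)$. For $x\in N$ let $g_x$ witness this. Lemma \ref{lem_nonreflect} gives $N\notin\R^{\alpha+1}(D_0)$. Let $g(\vec y,x)=g_x(\vec y)$ for $x\in N$, and let $g$ be $\emptyset$ elsewhere. If $x\in N$, $H\subseteq X\cap P_x$ and $H\cup\{x\}$ is homogeneous for $g$, then $H$ is homogeneous for $g_x$. Hence $N\cap Z_g=\emptyset$.
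\end{proof}

The following lemma separates the two hierarchies at all levels, including limits.

\begin{lemma}\label{lem_separate}
If $\beta<\delta$ and $\O^\beta(D_0)$ is nontrivial, then $E_{\beta+1}\not\subseteq\O^\beta(D_0)$.
\end{lemma}

\begin{proof}
We compute ranks with $\gamma=0$. If $\beta$ is not a limit, the set $\{x\st\rho_x(P)\leq f_\beta(x)\}$ is in $E_{\beta+1}$ by Theorem \ref{thm_reflection}(2), and is not in $\O^\beta(D_0)$ by Lemma \ref{lem_nonreflect}.

Suppose $\beta$ is a limit. By Theorem \ref{thm_length} there is a $Y$ with $\rho(Y)=\beta+1$. Let $N$ be the set of $x$ such that $\rho_x(Y)$ is not the successor of a limit ordinal. By \eqref{eq_rank} and (C1), $N\in E_{\beta+1}$. Now let $\nu<\beta$. By Lemma \ref{lem_nonreflect}, $\rho_x(Y)\leq f_\nu(x)+2$ on an $\O^{\nu+2}(D_0)$-positive set. By Theorem \ref{thm_reflection}(2), $\rho_x(Y)>f_\nu(x)+1$ for $E_{\nu+2}$-almost every $x$. So $\rho_x(Y)=f_\nu(x)+2$ on an $\O^{\nu+2}(D_0)$-positive set, and this set is contained in $N$. As $\nu$ was arbitrary, $N\notin\O^\beta(D_0)$.
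\end{proof}

\subsection{Comparing the ideals}

Ramsey cardinals, and even weakly Ramsey cardinals, are limits of completely ineffable cardinals \cite{Git}; see \cite{HL} for the associated ideals. We need a two-cardinal version for arbitrary sets.

\begin{lemma}\label{lem_ramsey_ci}
For all $X\subseteq P$ and $\gamma<\kappa$,
\[\{x\in X\st X\cap P_x\in\I^\infty(D^x_\gamma)\}\in\R(D_0).\]
\end{lemma}

\begin{proof}
By \eqref{eq_absorb}, applied at each point, we may take $\gamma=0$. If the lemma fails, then after shrinking $X$ we may assume that $X\in\R(D_0)^+$ consists of points and that $\rho_x(X)<\infty$ for all $x\in X$. Here ranks are computed for $\I$ and $D_0$.

By recursion on $n$ we define, for all $\vec x\in[X]^n$, a set $Y(\vec x)\subseteq X\cap P_{x_1}$, a list $\langle T(y,\vec x)\st y\in P_{x_1}\rangle$, and an element $z(\vec x)\prec x_1$. Start with $Y(x)=X\cap P_x$. Suppose $Y(\vec x)$ is given.
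\begin{itemize}
\item If $\rho_{x_1}(Y(\vec x))>0$, choose the list so that all its homogeneous subsets of $Y(\vec x)$ have smaller rank, and let $z(\vec x)=\emptyset$.
\item If $\rho_{x_1}(Y(\vec x))=0$, let all entries of the list be empty, and choose $z(\vec x)$ included in no member of $Y(\vec x)$.
\end{itemize}
Once this is done for all $n$-tuples, let $Y(x_1,\dots,x_{n+1})$ be
\[\{y\in Y(x_1,\dots,x_n)\st T(y,x_1,\dots,x_n)=T(x_1,x_2,\dots,x_{n+1})\cap P_y\}.\]
This set is homogeneous for the list attached to $(x_1,\dots,x_n)$.

Apply Lemma \ref{lem_omega_lists} to the restrictions of $T$ to the sets $[X]^{n+1}$ and to the regressive function $z$. Take $x_0\prec x_1\prec\cdots$ in the resulting cofinal set. For every $n\geq1$,
\[T(x_0,\dots,x_n)=T(x_1,\dots,x_{n+1})\cap P_{x_0}.\]
So by induction $x_0\in Y(x_1,\dots,x_n)$ for all $n$. The ranks of these sets at $x_1$ decrease strictly until they reach $0$, say at $n$. But then $z(x_1,\dots,x_n)=z(x_0,\dots,x_{n-1})\subseteq x_0$, contrary to the choice of $z(x_1,\dots,x_n)$.
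\end{proof}

Consider a triple $(\O,\alpha,\gamma)$ with $\alpha\leq\delta$ and $\gamma<\kappa$, where we agree to take $\O=\I$ if $\alpha=0$. Define its \emph{level} $\ell$ and its \emph{degree} $d$ by
\[\ell=\begin{cases}\alpha&\text{if }\O=\I,\\ \delta+\alpha&\text{if }\O=\R,\end{cases}\qquad\qquad d=\gamma+2\alpha.\]
By Theorem \ref{thm_length}, the ideals $\O^\alpha(D_\gamma)$ for these triples include every iterate of $\I$ or $\R$ over every $\Pi^1_\xi(\kappa,A)$. For ideals on $\kappa$, a single operator and fewer than $\kappa^+$ iterations, containments of this kind were studied in \cite{Cody,CH}. The method of splitting an ideal into an indescribability part and a reflection part is Baumgartner's \cite{Ba1}.

\begin{theorem}\label{thm_containment}
Let $J=\O^\alpha(D_\gamma)$ and $J'=\Q^\beta(D_\eta)$ come from triples with levels $\ell,\ell'$ and degrees $d,d'$. If $J'$ is nontrivial, then
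\[J\subseteq J'\quad\text{if and only if}\quad\ell\leq\ell'\text{ and }d\leq d'.\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem_count}(2), $D_\zeta\subseteq J$ for all $\zeta<\kappa$ with $\zeta\leq d$, and likewise for $J'$ and $d'$.

Assume first that $\ell\leq\ell'$ and $d\leq d'$. Then either $\O=\Q$, or $\O=\I$ and $\Q=\R$. If $\alpha\geq\kappa$, then $d\leq d'$ forces $\alpha\leq\beta$, and \eqref{eq_absorb} gives $J\subseteq J'$. So let $\alpha<\kappa$. We may also assume $d>0$, since otherwise $J=D_0$.

Suppose $\ell<\ell'$, and let $X\in J$. By Lemma \ref{lem_count}(1) and (3), we have $X\cap P_x\in\O^\alpha(D^x_\gamma)$ for all $x$ outside a set in $D_d\subseteq J'$. The elements of $X$ with this property also form a set in $J'$. This follows from \eqref{eq_next} if $\O=\Q$, since then $\alpha<\beta$, and from Lemma \ref{lem_ramsey_ci} otherwise. Hence $X\in J'$.

Suppose $\ell=\ell'$, so that $\O=\Q$ and $\alpha=\beta$. If $\alpha$ is finite, then $\gamma\leq\eta$ and we are done. Otherwise write $\alpha=\lambda+n$ with $\lambda$ a limit. Then $\gamma+\lambda\leq\eta+\lambda$. So for each $\mu<\lambda$ there is a $\nu$ with $\mu<\nu<\lambda$ and $\gamma+2\mu\leq\eta+2\nu$. The previous paragraph gives $\O^\mu(D_\gamma)\subseteq\O^\nu(D_\eta)$. Thus $\O^\lambda(D_\gamma)\subseteq\O^\lambda(D_\eta)$, and we apply $\O$ a further $n$ times.

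Assume now that $\ell>\ell'$ or $d>d'$. We show that $J\not\subseteq J'$.

Suppose $\O=\R$ and $\Q=\I$. The set $\{x\st P_x\in\I^\infty(D^x_\eta)\}$ is in $J$ by Lemma \ref{lem_ramsey_ci}, and is not in $J'$ by Corollary \ref{cor_nonreflect}. In the remaining cases, $\ell>\ell'$ means that $\O=\Q$ and $\alpha>\beta$.

Suppose $\beta<\kappa$, and let $N=\{x\st P_x\in\Q^\beta(D^x_\eta)\}$. Corollary \ref{cor_nonreflect} gives $N\notin J'$. If $\ell>\ell'$, then $N\in\O^{\beta+1}(D_0)\subseteq J$ by \eqref{eq_next}. If $d>d'$, then $N\in D_{d'+1}\subseteq J$ by Lemma \ref{lem_count}, since the nontriviality of $J'$ is a true $\Pi^1_{d'}$ statement.

Suppose finally that $\beta\geq\kappa$. Either assumption then gives $\alpha>\beta$. So $\beta<\delta$ and $E_{\beta+1}\subseteq J$, while $J'=\Q^\beta(D_0)$ by \eqref{eq_absorb}. Lemma \ref{lem_separate} completes the proof.
\end{proof}

So containment is the product order on the pairs $(\ell,d)$. The corresponding large cardinal properties are ranked in strength by the lexicographic order on the same pairs. In the next statement, read $f_\delta(x)$ as $\infty$.

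\begin{corollary}
Let $J=\O^\alpha(D_\gamma)$ and $J'=\Q^\beta(D_\eta)$ have levels and degrees as above. If $J$ is nontrivial and $(\ell',d')$ is lexicographically smaller than $(\ell,d)$, then $\Q^{f_\beta(x)}(D^x_\eta)$ is nontrivial for $J$-almost every $x$.
\end{corollary}

\begin{proof}
If $\ell'<\ell$, apply \eqref{eq_next} or Lemma \ref{lem_ramsey_ci} with $X=P$. If $\ell'=\ell$ and $d'<d$, then $\O=\Q$, $\alpha=\beta<\kappa$ and $\eta<\gamma$. So $J'\subseteq J$ is nontrivial. By Lemma \ref{lem_count} this fact descends modulo $D_{d'+1}\subseteq J$.
\end{proof}

\end{document}
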